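\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\div{{\rm div}\,}
\def\curl{{\rm curl}\,}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\LL{\mathbb{L}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\def\eps{\varepsilon}

\begin{document}

\title{Well-posedness by Kraichnan Transport Noise for the 2D Boussinesq Equations with Zero Viscosity and Zero Diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 2D Boussinesq equations with neither viscosity nor thermal diffusion, in which vorticity and temperature are advected by Kraichnan noise of regularity $\alpha$. For $0<\alpha<2/3$ we prove global strong existence and pathwise uniqueness for finite energy data of any size, with vorticity in the critical space $L^{1/(1-\alpha)}$ and temperature in $L^2\cap L^\infty$. For $2/3\le\alpha<3/4$ the same holds locally in time. For the system with thermal diffusion, which Jiao and Luo treated for $\alpha<1/2$ and subcritical vorticity, we obtain global well-posedness for every $\alpha\in(0,1)$, critical vorticity and $L^2$ temperature. The main tool is a regularization estimate in $L^q$-based Besov spaces, for every $q\in(2,\infty)$, for the Kraichnan equation with an adapted drift and a force in divergence form.
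\end{abstract}

\section{Introduction}

We study the stochastic Boussinesq system on $\R^2$ without any dissipation,
\begin{equation}\label{B0}
\left\{\begin{aligned}
&\partial_t\omega+u\cdot\nabla\omega+\dot W\circ\nabla\omega=\partial_1\theta,\\
&\partial_t\theta+u\cdot\nabla\theta+\dot W\circ\nabla\theta=0,
\end{aligned}\right.
\end{equation}
together with its thermally diffusive counterpart
\begin{equation}\label{B1}
\left\{\begin{aligned}
&\partial_t\omega+u\cdot\nabla\omega+\dot W\circ\nabla\omega=\partial_1\theta,\\
&\partial_t\theta+u\cdot\nabla\theta=\Delta\theta.
\end{aligned}\right.
\end{equation}
Here $\omega$ is the vorticity, $u=\nabla^\perp\Delta^{-1}\omega$ the velocity and $\theta$ the temperature, and the noise acts in the Stratonovich sense. The Kraichnan field is $W=\sum_k\sigma_kW^k$, with independent Brownian motions $W^k$ and divergence-free fields $\sigma_k$ such that $\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y)$, where
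\begin{equation}\label{Q}
Q(x)=\int_{\R^2}e^{i\xi\cdot x}\widehat Q(\xi)\,\d\xi,\qquad
\widehat Q(\xi)=\<\xi\>^{-2-2\alpha}\Big(I_2-\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad \alpha\in(0,1).
\end{equation}
Other normalizations of the Fourier transform in \eqref{Q} only change constants below.

\subsection{Motivations}

The deterministic theory of the inviscid Boussinesq system depends on thermal diffusion. With it, smooth solutions are global \cite{Cha} and there is a Yudovich theory \cite{DP}. Without it, solutions with H\"older continuous gradients can blow up \cite{EP}.

Coghi and Maurelli \cite{CM} discovered that the noise \eqref{Q} produces a coercive $H^{-\alpha}$ term in the $\dot H^{-1}$ balance of the 2D Euler vorticity, and deduced pathwise uniqueness for unbounded data. After further work, including \cite{BGM}, Bagnara and Galeati \cite{BG} reached all $\alpha\in(0,1)$ and the scaling critical space $L^{1/(1-\alpha)}$. The underlying gain of $1-\alpha$ derivatives in mean square is studied for passive scalars in \cite{GGM,DGP} and for active scalars in \cite{GLP,LT}. The paper \cite{GLP} also proves a gain of integrability, and allows random drifts and forces in $L^1_TL^p$.

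Jiao and Luo \cite[Theorem 1.1]{JL} extended the method of \cite{CM} to \eqref{B1}. They proved strong existence and pathwise uniqueness when
\begin{equation}\label{JL}
0<\alpha<1-\frac1{p\wedge2},\qquad \omega_0\in\dot H^{-1}\cap L^1\cap L^p,\qquad \theta_0\in\dot H^{-1}\cap L^1\cap L^2 .
\end{equation}
They identify \eqref{B0} as the natural model, but leave it aside because no bound on $\|\nabla\theta\|_{L^p}$ is in sight \cite[Section 1.1]{JL}. No such bound should be expected, since even a passive scalar has no more than $1-\alpha$ derivatives \cite{DGP}. The force $\partial_1\theta$ in \eqref{B0} must therefore be treated as a distribution, and the well-posedness results above do not apply.

We show that no derivative of $\theta$ is needed. The following heuristic indicates the range to aim for. The noise destroys structures of frequency $K$ in the time
\[
t_K:=K^{2\alpha-2}.
\]
During this time a bounded temperature creates vorticity of size $Kt_K$. The resulting strain is negligible if $Kt_K\ll t_K^{-1}$, that is, if $\alpha<3/4$.

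\subsection{Main results}

We have $Q(0)=c_0I_2$ with $c_0=\pi/(2\alpha)$. As usual, the equations are understood in It\^o form: $\dot W\circ\nabla f$ stands for $\sum_k\sigma_k\cdot\nabla f\,\dot W^k-\frac{c_0}2\Delta f$. The nonlinear terms are read as $\curl\div(u\otimes u)$ and $\div(u\theta)$. We fix a filtered probability space satisfying the usual conditions and carrying $(W^k)$.

We consider three cases, each with an exponent $q\in(2,\infty)$ and a space $\Theta$ of temperatures:
\[
\begin{array}{lllll}
\text{(G)}&\text{system \eqref{B0}},&0<\alpha<\frac23,&1-2\alpha<\frac2q<\frac{2-3\alpha}{2-\alpha},&\Theta=L^2\cap L^q;\\[5pt]
\text{(L)}&\text{system \eqref{B0}},&\frac23\le\alpha<\frac34,&\frac2q<\frac{3-4\alpha}{2-\alpha},&\Theta=L^2\cap L^q;\\[5pt]
\text{(D)}&\text{system \eqref{B1}},&0<\alpha<1,&\frac2q=1-\alpha,&\Theta=L^2.
\end{array}
\]
Such a $q$ always exists, and in all cases
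\begin{equation}\label{q}
1-2\alpha<2/q\le1-\alpha .
\end{equation}
For dyadic $K\ge1$ let $P_{\le K}$ be the Littlewood--Paley cut-off. For $\eta>0$ put
\[
\ell_K(\omega)=K^{2/q}\|P_{\le K}\omega\|_{L^q},\qquad
R_\eta(\omega)=\sup_K\big(\ell_K(\omega)-\eta K^{2-2\alpha}\big)_+ .
\]
Thus $\ell_K$ bounds the strain at frequencies up to $K$, and $R_\eta$ is its excess over a fraction $\eta$ of the rate $t_K^{-1}$ of the noise.

\begin{defn}\label{def}
Let $\tau$ be a bounded stopping time. A \emph{solution on $[0,\tau]$} is a progressively measurable pair $(\omega,\theta)$ such that, almost surely, the It\^o equations hold in the sense of distributions for all $t\le\tau$,
\[
u\in C([0,\tau];L^2)\cap L^2(0,\tau;H^{1-\alpha}),\qquad \theta\in L^\infty(0,\tau;\Theta),
\]
and
\begin{equation}\label{class}
\int_0^\tau R_\eta(\omega_t)\,\d t<\infty\quad\text{for every }\eta>0 .
\end{equation}
\end{defn}

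\begin{thm}\label{main}
Let $\omega_0\in\dot H^{-1}\cap L^{1/(1-\alpha)}$ and $\theta_0\in\Theta$.
\begin{itemize}
\item[\rm(i)] In cases {\rm(G)} and {\rm(D)} there is a solution on $[0,T]$ for every $T>0$. It is the limit in probability of the vanishing viscosity approximations, and
\begin{equation}\label{energy}
\E\sup_{t\le T}\|u_t\|_{L^2}^2+\E\int_0^T\|u_t\|_{H^{1-\alpha}}^2\,\d t\lesssim_{\alpha,T}\|u_0\|_{L^2}^2+\|\theta_0\|_{L^2}^2 .
\end{equation}
\item[\rm(ii)] In case {\rm(L)} there is a solution on $[0,\tau]$ for some almost surely positive stopping time $\tau$.
\item[\rm(iii)] In all three cases, two solutions with the same initial data coincide almost surely on their common interval of definition.
\end{itemize}
\end{thm}

\begin{rmk}
Data satisfying \eqref{JL} are allowed in case (D). The solutions of \cite{JL} have $\omega\in L^\infty_TL^{p\wedge2}$, so they satisfy \eqref{class} by Bernstein's inequality and coincide with ours. Case (D) removes the restriction $\alpha<1/2$, reaches the endpoint $\alpha=1-1/p$, and drops the assumptions $\omega_0\in L^1$ and $\theta_0\in\dot H^{-1}\cap L^1$. The exponent $1/(1-\alpha)$ is the one obtained for the Euler equations in \cite{BG}. Our main contribution is case (G), which removes the thermal diffusion on a range of $\alpha$ larger than that in \eqref{JL}.
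\end{rmk}

\begin{rmk}
For \eqref{B0}, the theorem covers the whole heuristically subcritical range $\alpha<3/4$ locally in time. We do not prove global existence for $2/3\le\alpha<3/4$. In particular, at the Kolmogorov exponent $\alpha=2/3$ our result is global for \eqref{B1} but only local for \eqref{B0}. We make no claim of ill-posedness outside the stated ranges.
\end{rmk}

\subsection{Main strategy}

The mean square theory gives $\omega\in H^{-\alpha}$ for a force $\partial_1\theta$ with $\theta\in L^2$. This is subcritical only for $\alpha<1/3$. We prove the corresponding bound in $L^q$ for every $q\in(2,\infty)$ (Theorem \ref{linear}): roughly, $\|P_{\le K}\omega\|_{L^q}\lesssim K^{\alpha+\delta}$ at all frequencies where the drift is weaker than the noise. The constant does not depend on the size of the drift at lower frequencies. The estimate therefore closes for large data when $\alpha<2-2\alpha$ and $q$ is large.

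The proof has two parts. First, the linear flow contracts high frequencies in a Besov norm of order $-1-\delta$. Without drift, this comes from conditioning on the large scales of the noise and bounding a quadratic variation pathwise, an idea taken from the quantitative scaling limits of Flandoli, Galeati and Luo \cite{FGL}. The drift is added through the equation for the $n$-point correlation function, which sees only velocity differences. Second, we trade the low frequencies of the force for a white-in-time force at higher frequency, at the price of a term bounded in $L^q$. This step is inspired by the martingale decomposition of Lyons and Zheng \cite{LZ}.

For uniqueness we measure the difference of two vorticities in a space of order slightly below $-1$. This requires extending the coercivity estimates of \cite{CM,GGM} to all orders in $(\alpha-2,0)$. The velocity form of the nonlinearity, the splitting of critical data and the construction of solutions from a stability estimate follow \cite{BGM,BG,JL}.

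\subsection{Structure of paper and notations}

Section \ref{sec2} introduces the approximate solutions and Section \ref{sec3} proves the linear estimate. Section \ref{sec4} gives the uniform bounds and the stability estimate, and Section \ref{sec5} proves Theorem \ref{main}. A product estimate is proved in the appendix.

We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, $\LL^r=L^r(\Omega\times\R^2)$ and $\<\xi\>=(1+|\xi|^2)^{1/2}$. Frequencies indexing projections are dyadic numbers $1,2,4,\dots$. Fix a smooth, radially nonincreasing $\varphi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $P_{\le K}=\varphi(D/K)$, $P_{>K}=1-P_{\le K}$, $P_1=P_{\le1}$, and $P_K=P_{\le K}-P_{\le K/2}$ for $K\ge2$. With $P_{1/2}=0$, let $\tilde P_K=P_{K/2}+P_K+P_{2K}$, so that $\tilde P_KP_K=P_K$. The \emph{spectrum} of a function is the support of its Fourier transform. Unless stated otherwise, constants do not depend on the viscosity $\eps$, on frequencies or on the drift.

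\section{Approximate solutions}\label{sec2}

\subsection{Construction of approximate solutions}

Let $\eps\in(0,1]$ and let $b$ be a bounded, progressively measurable, divergence-free field. Consider
\begin{equation}\label{lin}
\D\rho:=\d\rho+b\cdot\nabla\rho\,\d t+\sum_k\sigma_k\cdot\nabla\rho\,\d W^k-\Big(\frac{c_0}2+\eps\Big)\Delta\rho\,\d t=F\,\d t+\sum_kG_k\,\d W^k .
\end{equation}
This equation is stochastically parabolic. For data in $\LL^2$ and square integrable adapted forces $F\in H^{-1}$, $G\in\ell^2(L^2)$, it has a unique solution in $L^2(\Omega;C_TL^2\cap L^2_TH^1)$, see \cite[Chapter 4]{LR}. Let $S_{s,t}f$ be the solution with $F=G=0$ and $\mathcal F_s$-measurable value $f$ at time $s$. Let $\G F$ be the solution with $G=0$ and zero initial value. For $L^2$-valued $F$ we have Duhamel's formula $\G F(t)=\int_0^tS_{s,t}F_s\,\d s$.

It\^o's formula for $\int B(\rho)\,\d x$ holds when $B(0)=B'(0)=0$ and $B''$ is bounded and continuous \cite{Kry}. We apply it to powers $|\rho|^r$ through the usual convex approximations. The transport terms integrate to zero, and the It\^o correction cancels $\frac{c_0}2\Delta$. Hence, almost surely,
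\begin{equation}\label{contr}
\|S_{s,t}f\|_r\le\|f\|_r,\qquad \|\G F(t)\|_r\le\int_0^t\|F_s\|_r\,\d s,\qquad 1<r\le\infty .
\end{equation}
In particular $S_{s,t}$ extends to $\mathcal F_s$-measurable $f\in\LL^r$ for $r<\infty$. By localization, \eqref{contr} also holds if only $b\in L^2_TL^\infty$ almost surely.

Let $(\omega^\eps,\theta^\eps)$ solve \eqref{B0} or \eqref{B1} with $\eps\Delta\omega^\eps$ and $\eps\Delta\theta^\eps$ added to the right-hand sides, and with data $\omega_0^\eps=\varphi(\sqrt\eps D)\omega_0$ and $\theta_0$. To construct it, take
\[
H=(\dot H^{-1}\cap L^2)\times L^2,\qquad V=(\dot H^{-1}\cap H^1)\times H^1,\qquad V^*=\dot H^{-1}\times H^{-1}.
\]
The linear part, including the noise, is coercive. The nonlinearity is orthogonal to the solution in $H$, and it is a bounded bilinear map from $[H,V]_{1/2}$ to $V^*$ because $H^{1/2}\subset L^4$. Under these conditions \cite[Theorem 3.4]{AV} gives a unique global solution with paths in $C_TH\cap L^2_TV$. By \eqref{contr}, the $L^2$ balances and the bound $\|\omega_0^\eps\|_2^2\lesssim\eps^{-1}\|u_0\|_2^2$, almost surely
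\begin{equation}\label{visc}
\|\theta^\eps_t\|_\Theta\le\|\theta_0\|_\Theta,\qquad
\eps\int_0^T\|\nabla\theta^\eps\|_2^2\,\d t+\eps^2\int_0^T\|\nabla\omega^\eps\|_2^2\,\d t\le C .
\end{equation}
In cases (G) and (L), the $L^q$ balance gives $\frac{\d}{\d t}\|\omega^\eps\|_q^2\lesssim\eps^{-1}\|\theta_0\|_q^2$. So $\omega^\eps$ is bounded in $L^q$ for each fixed $\eps$.

\subsection{Uniform energy estimate}

For an even weight $w$, the noise and the term $\frac{c_0}2\Delta$ together contribute $\int\Phi_w|\hat\rho|^2\,\d\xi$ to the drift of $\int w|\hat\rho|^2\,\d\xi$, where
\[
\Phi_w(\xi)=\int_{\R^2}\xi\cdot\widehat Q(\zeta)\xi\,\big(w(\xi+\zeta)-w(\xi)\big)\,\d\zeta .
\]
This follows from It\^o's formula and Plancherel's theorem, as in \cite{GGM}.

\begin{lem}\label{flux}
Let $0<\beta<2-\alpha$. Suppose that $|D^jw(\xi)|\lesssim|\xi|^{-2\beta-j}$ for $j\le2$ and $\xi\ne0$, and that $|w(\xi)|\lesssim|\xi|^{-2}$ for $|\xi|\le1$. Then $|\Phi_w(\xi)|\lesssim\<\xi\>^{2-2\alpha-2\beta}$. If $w_n\to w$ pointwise with uniform constants, then $\Phi_{w_n}\to\Phi_w$ pointwise. If $w=\<\xi\>^{-2\beta}$, or if $\beta\ge1$ and $w=|\xi|^{-2}\<\xi\>^{2-2\beta}$, then
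\begin{equation}\label{coerc}
\Phi_w(\xi)\le-c\<\xi\>^{2-2\alpha}w(\xi)+Cw(\xi).
\end{equation}
\end{lem}

\begin{proof}
We have $0\le\xi\cdot\widehat Q(\zeta)\xi\le\<\zeta\>^{-2-2\alpha}\min(|\xi|,|\xi+\zeta|)^2$, which settles the region $|\xi|\le1$. For $\xi=re$ with $r\ge1$ and $|e|=1$, scaling and symmetrization give
\[
\frac{\Phi_w(\xi)}{r^{2-2\alpha-2\beta}}=\int\frac{(e\cdot\zeta^\perp)^2\,r^{2\beta}}{|\zeta|^2(r^{-2}+|\zeta|^2)^{1+\alpha}}\Big(\frac{w(re+r\zeta)+w(re-r\zeta)}2-w(re)\Big)\d\zeta .
\]
Uniformly in $r$, the integrand is $O(|\zeta|^{-2\alpha})$ near $0$, $O(1+|e\pm\zeta|^{2-2\beta})$ near $\mp e$, and $O(|\zeta|^{-2-2\alpha})$ elsewhere. This proves the first two claims.

For the two particular weights, the integral converges as $r\to\infty$ to
\[
I={\rm p.v.}\int k(z)(|z|^{-2\beta}-1)\,\d z,\qquad k(z)=(e\cdot z^\perp)^2|z-e|^{-4-2\alpha}.
\]
The principal value may be computed on the sets $\{|z-e|>\delta|z|^{1/2}\}$, since using them instead of $\{|z-e|>\delta\}$ costs $O(\delta^{2-2\alpha})$. These sets are invariant under $z\mapsto z/|z|^2$, which transforms $k(z)\,\d z$ into $|z|^{2\alpha-4}k(z)\,\d z$. Therefore
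\[
I=\int_{|z|<1}k(z)\,(1-|z|^{2\beta})\,\big(|z|^{-2\beta}-|z|^{2\alpha-4}\big)\,\d z<0,
\]
and \eqref{coerc} follows.
\end{proof}

\begin{prop}\label{unif}
The bound \eqref{energy} holds for $u^\eps$, uniformly in $\eps$. Moreover
\begin{equation}\label{errors}
\lim_{\eps\to0}\E\int_0^T\big(\|\eps\Delta u^\eps\|_{H^{\alpha-1}}^2+\|\eps\Delta\theta^\eps\|_{H^{-1}}^2\big)\,\d t=0 .
\end{equation}
\end{prop}

\begin{proof}
We argue as in \cite[Section 2.2]{JL} and omit the index $\eps$. With $w=|\xi|^{-2}$ the nonlinear term vanishes, and \eqref{coerc} gives
\[
\d\|u\|_2^2+c\|u\|_{H^{1-\alpha}}^2\d t\le C(\|u\|_2^2+\|\theta_0\|_2^2)\,\d t+\d\mathcal M .
\]
Since $\omega u^\perp$ and $\div(u\otimes u)$ differ by a gradient,
\[
\d[\mathcal M]\lesssim\|u\otimes u\|_{H^{-\alpha}}^2\d t\lesssim\|u\|_2^2\|u\|_{H^{1-\alpha}}^2\d t .
\]
The inequalities of Gr\"onwall and Burkholder--Davis--Gundy (BDG) yield \eqref{energy}. Interpolating between \eqref{energy} and \eqref{visc}, we get $\E\int_0^T\|u\|_{H^{1+\alpha}}^2\d t\lesssim\eps^{-4\alpha/(1+\alpha)}=o(\eps^{-2})$. The temperature term in \eqref{errors} is $O(\eps)$ by \eqref{visc}.
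\end{proof}

\section{$L^q$ estimates for the linear equation}\label{sec3}

In this section $\alpha\in(0,1)$ and $q\in(2,\infty)$ are arbitrary, and $b$ is as in \eqref{lin}. We measure the drift at frequency $K$ by
\[
[b]_K=K^{2/q}\big(\|\nabla P_{\le K}b\|_q+K\|P_{>K}b\|_q\big).
\]
Note that $[b]_K\lesssim[b]_N$ for $K\le N$. For $\eta\le1$, we say that $b$ satisfies $H(N,\eta)$ if, almost surely,
\[
t_K\int_s^{s+t_K}[b_t]_K^2\,\d t\le\eta^2\qquad\text{for all }K\ge N\text{ and }s\ge0 .
\]

\begin{thm}\label{linear}
For every $\delta>0$ there are $\eta_0>0$ and $N_0$ with the following property. Let $N\ge N_0$ and let $b$ satisfy $H(N,\eta_0)$. Let $h$ be a progressively measurable vector field with $\sup_t\|h_t\|_{\LL^2}<\infty$ and $\sup_t\|h_t\|_{\LL^q}\le1$. Then $\rho=\G\,\div h$ satisfies, for all $K\ge N$,
\begin{align}
\|P_{\le K}\rho_t\|_{\LL^q}&\le C_TK^{\alpha+\delta}&&\text{if }t\le T,\label{long}\\
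\|P_{\le K}\rho_t\|_{\LL^q}&\le CK^{2\alpha-1+\delta}&&\text{if }t\le t_N\text{ and }\alpha\ge1/2.\label{short}
\end{align}
The constants do not depend on $\eps$, $b$ or $N$.
\end{thm}

Below, $\|\cdot\|_{n\to n}$ is the operator norm from the $\mathcal F_s$-measurable elements of $\LL^n$ to $\LL^n$. We write $S^0$ for $S$ when $b=0$, and we put $t_K^\eps=(K^{2-2\alpha}+\eps K^2)^{-1}\le t_K$.

\subsection{The equation without drift}

\begin{lem}\label{free}
For every $n\in[2,\infty)$ there is $\gamma(n)>1$ such that, for $0<t-s\le1$ and all $M,K$,
\[
\|P_MS^0_{s,t}\tilde P_K\|_{n\to n}\lesssim_n\min\Big\{\Big(\frac MK\Big)^{\gamma(n)},\Big(\frac{t_K^\eps}{t-s}\Big)^{1/n}\Big\}.
\]
\end{lem}

\begin{proof}
By conditioning we may take $s=0$ and a deterministic datum $f\in\tilde P_KL^2$. Let $\rho_t=S^0_{0,t}f$.

\textbf{Step 1: mean square bounds.} By \eqref{coerc}, for $0<\beta<2-\alpha$,
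\begin{equation}\label{Hb}
\frac{\d}{\d t}\E\|\rho\|_{H^{-\beta}}^2+c\,\E\|\rho\|_{H^{1-\alpha-\beta}}^2+2\eps\,\E\|\rho\|_{H^{1-\beta}}^2\le C\,\E\|\rho\|_{H^{-\beta}}^2 .
\end{equation}
Taking $\beta\in(1,2-\alpha)$ gives the first bound for $n=2$. Taking $\beta=1-\alpha$ and $\beta=1$ gives $\int_0^t\E\|\rho\|_2^2\lesssim t_K^\eps\|f\|_2^2$. As $\|\rho\|_2$ is nonincreasing, the second bound holds for $n=2$, and then for all $n$ by interpolation with \eqref{contr}.

It remains to show that, for all $n\in[2,\infty)$, $\kappa\in(0,1)$ and $M\le K$,
\begin{equation}\label{almost}
\|P_M\rho_t\|_{\LL^n}\lesssim_{n,\kappa}(M/K)^{1-\kappa}\|f\|_n .
\end{equation}
Indeed, interpolation between the exponents $2$ and $2n$, with $\kappa$ small, then gives $\gamma(n)>1$.

\textbf{Step 2: splitting the noise.} Let $J=K^{1-\kappa}M^\kappa$. The law of $\rho$ depends on the noise only through $Q$. So we may assume $W=W'+W''$, with independent parts whose spectral densities are $\widehat Q{\bf 1}_{|\xi|\le J}$ and $\widehat Q{\bf 1}_{|\xi|>J}$. The covariance of $W''$ at the origin is $\nu I_2$, with $\nu\asymp J^{-2\alpha}$. Put $c_\eps=c_0/2+\eps$, and let $\bar\rho$ solve
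\begin{equation}\label{bar}
\d\bar\rho+\nabla\bar\rho\cdot\d W'=c_\eps\Delta\bar\rho\,\d t,\qquad\bar\rho_0=f .
\end{equation}
Let $\phi_M$ be the kernel of $P_M$. Define $k^x$ by requiring that $r\mapsto k^x_{t-r}$ solve the equation in \eqref{bar} with the reversed noise $W'_{t-r}-W'_t$ and initial value $\phi_M(x-\cdot)$. Then $k^x_r$ depends only on the increments of $W'$ on $[r,t]$. Its $L^2$ balance gives, almost surely,
\begin{equation}\label{k}
\nu\int_0^t\|\nabla k^x_r\|_2^2\,\d r\le\|\phi_M\|_2^2\lesssim M^2 .
\end{equation}
We claim the duality formula (compare \cite{Par})
\begin{equation}\label{dual}
P_M\rho_t(x)=P_M\bar\rho_t(x)+Z(x),\qquad Z(x)=\int_0^t\<\rho_r\nabla k_r^x,\d W''_r\>,
\end{equation}
where the It\^o integral is taken in the filtration of $W''$ enlarged by all of $W'$.

Both sides are square integrable. It thus suffices to compare their expectations against the stochastic exponentials $\mathcal E$ of bounded deterministic shifts of finitely many of the Brownian motions. Under $\mathcal E\P$, the noises $W'$ and $W''$ acquire bounded, deterministic, divergence-free drifts $b'$ and $b''$. Hence $\rho^*=\E[\mathcal E\rho]$ and $k^*=\E[\mathcal Ek^x]$ solve
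\[
\partial_r\rho^*+(b'+b'')\cdot\nabla\rho^*=c_\eps\Delta\rho^*,\qquad
\partial_rk^*+b'\cdot\nabla k^*=-c_\eps\Delta k^* .
\]
It follows that
\[
\E[\mathcal EP_M\rho_t(x)]=\<f,k^*_0\>+\int_0^t\<\rho_r^*\nabla k_r^*,b_r''\>\,\d r .
\]
The same computation without $b''$ identifies the first term with $\E[\mathcal EP_M\bar\rho_t(x)]$. The second term equals $\E[\mathcal EZ(x)]$ by Girsanov's theorem, because $\rho_r$ and $k^x_r$ are independent under $\mathcal E\P$. This proves \eqref{dual}.

\textbf{Step 3: the two terms in \eqref{dual}.} The quadratic variation of $Z(x)$ is at most $CJ^{-2}\nu\int_0^t\|\rho_r\nabla k^x_r\|_2^2\,\d r$. By BDG, H\"older's inequality, \eqref{k} and independence,
\[
\E|Z(x)|^n\lesssim J^{-n}M^{n-2}\,\nu\int_0^t\!\int\E|\rho_r(y)|^n\,\E|\nabla k_r^x(y)|^2\,\d y\,\d r .
\]
By homogeneity of the noise, $\E|\nabla k_r^x(y)|^2$ depends on $x,y$ only through $x-y$. Integrating in $x$ and using \eqref{contr} and \eqref{k}, we obtain
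\[
\|Z\|_{\LL^n}\lesssim(M/J)\|f\|_n=(M/K)^{1-\kappa}\|f\|_n .
\]
For $\bar\rho$, use the weight $w=(L^2J^2+|\xi|^2)^{-l}$ with $l,L\ge1$. By Taylor's formula and symmetry, the part $|\zeta|\le J$ of the integral defining $\Phi_w$ is at most $C_lL^{-2}J^{-2\alpha}|\xi|^2w$. The remaining diffusion in \eqref{bar} contributes at most $-\nu|\xi|^2w$. So $\E\<w(D)\bar\rho,\bar\rho\>$ is nonincreasing if $L=L(l)$ is large, and $\|P_M\bar\rho_t\|_{\LL^2}\lesssim_l(J/K)^l\|f\|_2$. Equation \eqref{bar} also contracts $L^\infty$. Interpolation gives $\|P_M\bar\rho_t\|_{\LL^n}\lesssim(M/K)^{2l\kappa/n}\|f\|_n$, and a large $l$ proves \eqref{almost}.
\end{proof}

\subsection{The effect of the drift}

We first treat output frequencies comparable with the input frequency.

\begin{lem}\label{compare}
Let $n\ge2$ be an even integer and $\Lambda,L\ge1$. Assume $H(N,\eta)$. If $K\ge N$, $K/L\le M\le LK$ and $0\le t-s\le\Lambda t_K^\eps$, then
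\[
\|P_MS_{s,t}\tilde P_K\|_{n\to n}\le\|P_MS^0_{s,t}\tilde P_K\|_{n\to n}+C_{n,\Lambda,L}\,\eta^{1/n}.
\]
\end{lem}

\begin{proof}
By density, take an $\mathcal F_s$-measurable $f\in\tilde P_KL^\infty(\Omega;L^2)$ with $\|f\|_{\LL^n}=1$, and let $\rho_t=S_{s,t}f$. For $y=(y_2,\dots,y_n)\in\R^{2n-2}$, with the convention $y_1=0$, put
\[
U(t,y)=\E\int\prod_{j=1}^n\rho_t(x+y_j)\,\d x,\qquad
V_i(t,y)=\E\int\big(b_t(x+y_i)-b_t(x)\big)\prod_{j=1}^n\rho_t(x+y_j)\,\d x .
\]
By \eqref{contr} and $\rho\in L^2(\Omega;L^2_TH^1)$, the functions $U$ and $V=(V_2,\dots,V_n)$ are bounded and $\nabla U\in L^2_tL^\infty_y$. It\^o's product rule, applied after mollification in space, gives
\[
\partial_tU=\tfrac12\div(A\nabla U)-\div V .
\]
Here, for $z=(z_2,\dots,z_n)$ and $z_1=-\sum_{i\ge2}z_i$, the symmetric matrix $A$ is defined by
\[
z\cdot A(y)z=\sum_{i,j=1}^nz_i\cdot Q(y_i-y_j)z_j+2\eps\sum_{i=1}^n|z_i|^2 .
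\]
Let $\nu=K^{-2\alpha}+\eps$, so that $\nu K^2=1/t_K^\eps$, and let $d(y)=\min(K^{-1},\min_{i\ne j}|y_i-y_j|)$. We claim that
\begin{equation}\label{ell}
\nu\,(Kd)^{2\alpha}|z|^2\lesssim z\cdot Az\lesssim\nu\<Ky\>^2|z|^2 .
\end{equation}
(See \cite{Hak} for a finer study of such operators.) The upper bound follows from $\sum_iz_i=0$ and $|Q(x)-Q(0)|\lesssim|x|^{2\alpha}$. For the lower bound, rescale a fixed bump to get a divergence-free field $v$ supported in $B(y_i,d/2)$, with $v(y_i)=z_i$ and $\|v\|_{H^{1+\alpha}}\lesssim d^{-\alpha}|z_i|$. The Cauchy--Schwarz inequality in Fourier variables gives
\[
|z_i|^4=\Big|\sum_jv(y_j)\cdot z_j\Big|^2\lesssim\|v\|_{H^{1+\alpha}}^2\sum_{j,l}z_j\cdot Q(y_j-y_l)z_l ,
\]
which proves \eqref{ell}.

Next, $\|b(\cdot+y_i)-b\|_q\lesssim K^{-1-2/q}\<Ky\>[b]_K$. By \eqref{contr} and Bernstein's inequality, $\|\rho_t\|_{nq'}^n\lesssim K^{2/q}\|f\|_n^n$, where $q'=q/(q-1)$. Thus $|V(t,y)|\lesssim K^{-1}\<Ky\>\,\E\big([b_t]_K\|f\|_n^n\big)$. Minkowski's inequality and $H(N,\eta)$ yield
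\begin{equation}\label{V}
\int_s^{s+\Lambda t_K^\eps}|V(t,y)|^2\,\d t\lesssim_\Lambda\eta^2\nu\<Ky\>^2 .
\end{equation}

Define $U^0$ like $U$, with $S^0$ in place of $S$. Then $\bar U=U-U^0$ solves the same equation as $U$ and vanishes at time $s$. Let $w=\<Ky\>^{-4n}$. By \eqref{ell}, $\nabla w\cdot A\nabla w\lesssim w^2/t_K^\eps$. Testing the equation with $w\bar U$ therefore gives
\[
\frac{\d}{\d t}\int w\bar U^2\,\d y\lesssim\frac1{t_K^\eps}\int w\bar U^2\,\d y+\int w\,V\cdot A^{-1}V\,\d y .
\]
Since $|x|^{-2\alpha}$ is locally integrable in $\R^2$, we deduce from \eqref{ell}, \eqref{V} and Gr\"onwall's inequality that $\int w\bar U^2\,\d y\lesssim_\Lambda\eta^2K^{2-2n}$.

Finally, $\|P_M\rho_t\|_{\LL^n}^n=\int\Psi U\,\d y$ with $\Psi(y)=\int\prod_j\phi_M(x-y_j)\,\d x$, and likewise for $S^0$. By scaling, $\int\Psi^2w^{-1}\d y\lesssim_LK^{2n-2}$. Hence $|\int\Psi\bar U\,\d y|\lesssim_{\Lambda,L}\eta$, which proves the lemma.
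\end{proof}

The next lemma bounds the transfer to much lower frequencies. Fix $\gamma_1$ with $1<\gamma_1<1+\min(\alpha,2/q)$.

\begin{lem}\label{tail}
Let $I=[s,t]$ satisfy $|I|/t_K+\int_I[b]_K\le\Lambda$ almost surely. Let $\rho$ solve \eqref{lin} on $I$ with $F=0$. If $K\ge8$, assume that $\rho_s$ and all $G_k$ have spectrum in $\{|\xi|\ge K/4\}$. Then, for all $M$,
\[
\|P_{\le M}\rho_t\|_{\LL^q}\le C_\Lambda\min(1,M/K)^{\gamma_1}\Big(\E\sup_{r\in I}\|\rho_r\|_q^q\Big)^{1/q}.
\]
\end{lem}

\begin{proof}
Only $M\le K/8$ needs an argument. Write $\rho^M=P_{\le M}\rho=\phi*\rho$. The cut-off annihilates $\rho_s$ and the $G_k$. Up to a local martingale, It\^o's formula gives
\begin{equation}\label{Lq}
\d\|\rho^M\|_q^q\le C\big(\|\rho^M\|_q^{q-2}\|\mathcal B_+\|_{q/2}+\|\rho^M\|_q^{q-1}\|\mathcal C\|_q\big)\,\d t ,
\end{equation}
where $\mathcal C=\div P_{\le M}(b\rho)-P_{\le M}b\cdot\nabla\rho^M$ and
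\[
\mathcal B(x)=\iint\nabla\phi(x-y)\cdot\big(Q(y-z)-Q(0)\big)\nabla\phi(x-z)\,\rho(y)\rho(z)\,\d y\,\d z .
\]

Decompose $Q=P_{\le M}Q+\sum_{J>M}P_JQ$. In the contribution of $P_{\le M}Q$ we can replace $\rho$ by $\rho^{4M}$, and we use $|P_{\le M}Q(x)-P_{\le M}Q(0)|\lesssim M^{2-2\alpha}|x|^2$. In that of $P_JQ$ we can replace $\rho$ by $\rho^{4J}$, and we drop the nonpositive term containing $P_JQ(0)$. By Plancherel's theorem, what is left is at most $CJ^{-2-2\alpha}|\nabla\phi|^2*|\rho^{4J}|^2$. Since $\|\nabla\phi\|_2^2\asymp M^4$,
\[
\|\mathcal B_+\|_{q/2}^{1/2}\lesssim M^{1-\alpha}\sum_{J\ge M}(M/J)^{1+\alpha}\|\rho^{4J}\|_q .
\]

Similarly, write $b=P_{\le M}b+\sum_{M<J\le K}P_Jb+P_{>K}b$. The first part gives a commutator, bounded by $C\|\nabla P_{\le M}b\|_\infty\|\rho^{4M}\|_q$. For the other parts we use $\|\nabla P_{\le M}g\|_q\lesssim M^{1+2/q}\|g\|_{q/2}$. We obtain
\[
\|\mathcal C\|_q\lesssim[b]_K\Big(\sum_{M\le J\le K}(M/J)^{1+2/q}\|\rho^{4J}\|_q+(M/K)^{1+2/q}\|\rho\|_q\Big).
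\]

Put $y_J=(K/J)^{\gamma_1}\|\rho^J\|_q$ and $Y=\sum_{M\le K/8}y_M^q$. Then $Y_s=0$ and $\sum_Jy_J^q\lesssim Y+\|\rho\|_q^q$. Multiply \eqref{Lq} by $(K/M)^{q\gamma_1}$ and sum over $M$. By the choice of $\gamma_1$, H\"older's and Young's inequalities for sequences give
\[
\d Y\le C\big(t_K^{-1}+[b]_K\big)\big(Y+\|\rho\|_q^q\big)\,\d t
\]
up to a local martingale. To conclude, multiply by the factor $\exp(-C\int_s^\cdot(t_K^{-1}+[b]_K))$, which is at least $e^{-C\Lambda}$, and take expectations.
\end{proof}

\subsection{Contraction in negative Besov norms}

Fix an even integer $n>q$ and put $\gamma_0=\min(\gamma(2),\gamma(n),\gamma_1)>1$. Define
\[
\|f\|_{(\gamma)}=\sum_MM^{-\gamma}\|P_Mf\|_{\LL^q}.
\]

\begin{prop}\label{semi}
Let $0<\gamma<\gamma_0$. There is $C_0\ge1$ such that, for every $\kappa>0$, one can find $\Lambda\ge1$, $\eta>0$ and $N_0$ with the following property. If $N\ge N_0$, $H(N,\eta)$ holds and $f\in\LL^q$ is $\mathcal F_s$-measurable, then
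\begin{align}
\|S_{s,t}f\|_{(\gamma)}&\le C_0e^{C_0(t-s)/t_N}\|f\|_{(\gamma)}&&\text{for all }t\ge s,\label{grow}\\
\|S_{s,t}P_Kf\|_{(\gamma)}&\le\kappa\,e^{C_0(t-s)/t_N}K^{-\gamma}\|P_Kf\|_{\LL^q}&&\text{if }K\ge N,\ t-s\ge\Lambda t_K.\label{decay}
\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1: one contraction step.} We show that, given $\kappa$, for every large $\Lambda$ there are $\eta$ and $N_0$ such that
\begin{equation}\label{step}
\|S_{s,s+\Lambda t_K^\eps}P_Kf\|_{(\gamma)}\le\kappa K^{-\gamma}\|P_Kf\|_{\LL^q},\qquad K\ge N .
\end{equation}
Choose $N_0$ with $\Lambda t_{N_0}\le1$. For $K/L\le M\le LK$, apply Lemmas \ref{free} and \ref{compare} with the exponents $2$ and $n$, and interpolate. For $M<K/L$ use Lemma \ref{tail}, and for $M>LK$ use \eqref{contr}. This gives \eqref{step} with the factor
\[
C\sum_M(K/M)^\gamma\min\big\{(M/K)^{\gamma_0},\Lambda^{-1/n}\big\}+C_\Lambda L^{\gamma-\gamma_1}+CL^{-\gamma}+C_{\Lambda,L}\eta^{1/n}
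\]
in place of $\kappa$. The sum tends to zero as $\Lambda\to\infty$, uniformly in $K$. We choose first $\Lambda$, then $L$, then $\eta$.

\textbf{Step 2: iteration.} Fix $\Lambda_1$, and restrict $\eta$ and $N_0$, so that \eqref{step} holds with $\kappa=1/2$ and $\Lambda=\Lambda_1$ for both exponents $\gamma$ and $2/q$. Let $t-s\le t_N$. If $K<N$ or $t-s\le\Lambda_1t_K^\eps$, then Lemma \ref{tail} gives
\begin{equation}\label{stop}
\|S_{s,t}P_Kf\|_{(\gamma)}\le C_1K^{-\gamma}\|P_Kf\|_{\LL^q}.
\end{equation}
Fix $t$ and $M_0$, and consider the seminorms $\mathcal N_s(f)=\sum_{M\le M_0}M^{-\gamma}\|P_MS_{s,t}f\|_{\LL^q}$, which are continuous on $\LL^q$. We claim that for some finite $B$, allowed to depend on $\eps$, $b$ and $M_0$,
\begin{equation}\label{ind}
\mathcal N_s(f)\le2C_1\|f\|_{(\gamma)}+B\|f\|_{(2/q)}\qquad\text{for all }f\text{ and all }s\text{ with }0\le t-s\le t_N .
\end{equation}
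Indeed, for $\beta=1$ the drift adds at most $2\|b\|_{L^\infty}\E(\|\rho\|_2\|\rho\|_{H^{-1}})$ to \eqref{Hb}, and the viscosity absorbs the factor $\|\rho\|_2$. So $\|P_MS_{s,t}\tilde P_K\|_{2\to2}\le C_{\eps,b}M/K$, and interpolation with \eqref{contr} gives \eqref{ind}.

We now show that \eqref{ind} implies the same bound with $B/2$. Write $\mathcal N_s(f)\le\sum_K\mathcal N_s(P_Kf)$. For each $K$, either \eqref{stop} applies, or $K\ge N$ and $s'=s+\Lambda_1t_K^\eps<t$. In the second case, \eqref{ind} and \eqref{step} give
\[
\mathcal N_s(P_Kf)=\mathcal N_{s'}(S_{s,s'}P_Kf)\le\Big(C_1K^{-\gamma}+\frac B2K^{-2/q}\Big)\|P_Kf\|_{\LL^q}.
\]
Summing over $K$ gives \eqref{ind} with $B/2$, and hence with $B=0$.

Letting $M_0\to\infty$ and iterating over intervals of length $t_N$ proves \eqref{grow}. The constant $C_0$ is unaffected when $\eta$ is decreased or $N_0$ is increased. Finally, \eqref{decay} follows from \eqref{step}, with $\kappa/C_0$ in place of $\kappa$, and \eqref{grow}.
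\end{proof}

\subsection{Proof of Theorem \ref{linear}}

The bound \eqref{grow} is useful only for times of order $t_N$. To reach times of order one, we move the low frequencies of the force to frequencies where they are small in $\|\cdot\|_{(\gamma)}$. For $K\ge2$ we have
\begin{equation}\label{nuK}
\sum_k\sigma_k(x)\otimes P_K\sigma_k(x)=\nu_KI_2,\qquad\sum_kP_K\sigma_k(x)\otimes P_K\sigma_k(x)\le\nu_KI_2,\qquad\nu_K\asymp K^{-2\alpha}.
\end{equation}
For a progressively measurable vector field $g$, bounded in $\LL^2\cap\LL^q$, put
\[
\d Z^g=\nu_K^{-1}\sum_kg\cdot P_K\sigma_k\,\d W^k .
\]

\begin{lem}\label{mart}
Let $\D m=\div g\,\d t-\d Z^g$ on an interval $I$, with zero initial value. Then
\[
\Big(\E\sup_{t\in I}\|m_t\|_q^q\Big)^{1/q}\lesssim K^\alpha|I|^{1/2}\sup_{t\in I}\|g_t\|_{\LL^q}.
\]
No smallness of $b$ is required.
\end{lem}

\begin{proof}
For convex $B$, the drift in It\^o's formula for $\int B(m)\,\d x$ is
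\[
\int B''(m)\Big(-\Big(\frac{c_0}2+\eps\Big)|\nabla m|^2-g\cdot\nabla m+\frac12\sum_k\big|\sigma_k\cdot\nabla m+\nu_K^{-1}g\cdot P_K\sigma_k\big|^2\Big)\d x .
\]
By \eqref{nuK}, the cross term in the square equals $g\cdot\nabla m$ and cancels the force. So the drift is at most $(2\nu_K)^{-1}\int B''(m)|g|^2\,\d x$. The martingale part has quadratic variation at rate at most $\nu_K^{-1}(\int|B'(m)||g|\,\d x)^2$. For $B=|\cdot|^q$ we get
\[
\d\|m\|_q^q\le C\nu_K^{-1}\|m\|_q^{q-2}\|g\|_q^2\,\d t+\d\mathcal M,\qquad
\d[\mathcal M]\le C\nu_K^{-1}\|m\|_q^{2q-2}\|g\|_q^2\,\d t .
\]
The inequalities of BDG and Young give $\E\sup_I\|m\|_q^q\lesssim\E(\nu_K^{-1}\int_I\|g\|_q^2\,\d t)^{q/2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of \eqref{long}]
We may assume $\gamma:=1+\delta<\gamma_0$. Since $H(N,\eta)$ implies $H(N',\eta)$ for $N'\ge N$, it suffices to estimate $P_{\le N}\rho$. Let $\mathcal X$ be the space of progressively measurable forces on $[0,T]$ that are bounded in $\LL^2\cap\LL^q$, with the norm $\|F\|_{\mathcal X}=\sup_t\|F_t\|_{(\gamma)}$. Put
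\[
\mathcal A=\sup\big\{\|P_{\le N}\G F(t)\|_{\LL^q}:\ t\le T,\ \|F\|_{\mathcal X}\le1\big\},
\]
which is finite by \eqref{grow}. We have $\|P_{\le J}\div h\|_{\mathcal X}\lesssim1$ uniformly in $J$. By Fatou's lemma it is therefore enough to prove $\mathcal A\le C_TN^{\alpha+\delta}$.

Let $\|F\|_{\mathcal X}\le1$. Put $\lambda=2C_0/t_N$ and $K=L^2N$, where $L\ge8$ is dyadic and so large that $\lambda t_K\le1$. Decompose
\[
F=P_1F+\div g+F^>,\qquad g=\sum_{2\le M\le LN}\nabla\Delta^{-1}P_MF,\qquad F^>=\sum_{M>LN}P_MF .
\]
Then $\|g_t\|_{\LL^q}\lesssim(LN)^\delta$, and $g$ has spectrum in $\{|\xi|\le K/4\}$. Let $m$ be as in Lemma \ref{mart}, and let $\chi=\chi^1+\chi^2$, where
\[
\D\chi^1=(F^>-\lambda\chi^1)\,\d t,\qquad\D\chi^2=\d Z^g-\lambda\chi^2\,\d t,\qquad\chi^1_0=\chi^2_0=0 .
\]
By linearity,
\begin{equation}\label{resolvent}
\G F=\G P_1F+m+\chi+\G(\lambda\chi).
\end{equation}
We show that $\chi\in\mathcal X$ and $\|\lambda\chi\|_{\mathcal X}\le1/2$.

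For the first part, $\chi^1_t=\int_0^te^{-\lambda(t-s)}S_{s,t}F^>_s\,\d s$. Use \eqref{grow} for $t-s\le\Lambda t_{LN}$ and \eqref{decay} otherwise. This gives
\[
\|\lambda\chi^1\|_{\mathcal X}\le2\kappa+C\Lambda L^{2\alpha-2}.
\]

For the second part, let $I_j=[jt_K,(j+1)t_K]$ and $g^j_t=e^{\lambda(t-jt_K)}g_t{\bf 1}_{I_j}(t)$. Let $z^j$ solve $\D z^j=\d Z^{g^j}$ with $z^j_0=0$. Then
\[
\chi^2_t=\sum_{jt_K\le t}e^{-\lambda(t-jt_K)}z_t^j .
\]
We have $z^j=\G\,\div g^j-m^j$, with $m^j$ as in Lemma \ref{mart} for the field $g^j$. That lemma, \eqref{contr} and the identity $K^\alpha t_K^{1/2}=Kt_K$ give
\[
\Big(\E\sup_{I_j}\|z^j\|_q^q\Big)^{1/q}\lesssim Kt_K(LN)^\delta .
\]
The functions $g^j\cdot P_K\sigma_k$ have spectrum in $\{|\xi|\ge K/4\}$. So Lemma \ref{tail} applies on $I_j$ with $\Lambda=2$, and
\[
\|z^j_t\|_{(\gamma)}\lesssim K^{-\gamma}Kt_K(LN)^\delta=L^{-\delta}t_K,\qquad t\in I_j .
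\]
For later times we use \eqref{grow}. Summing the geometric series in $j$ gives $\|\lambda\chi^2\|_{\mathcal X}\le CL^{-\delta}$, with $C$ independent of $L$.

Take $\kappa=1/8$, which fixes $\Lambda$, $\eta_0$ and $N_0$, and then take $L$ large. Then $\|\lambda\chi\|_{\mathcal X}\le1/2$. Now \eqref{resolvent}, \eqref{contr} and Lemma \ref{mart} give
\[
\mathcal A\le CT+CT^{1/2}K^\alpha(LN)^\delta+N^\gamma/\lambda+\mathcal A/2 .
\]
Since $N^\gamma/\lambda\lesssim N^{2\alpha-1+\delta}\le N^{\alpha+\delta}$, the claim follows.
\end{proof}

\begin{proof}[Proof of \eqref{short}]
Let $\delta$ be small, and put $\gamma=1+\delta/2$, $\gamma'=2\alpha-1+\delta$ and $a=(\gamma-\gamma')/(2-2\alpha)\in(0,1)$. We apply Proposition \ref{semi} with both $\gamma$ and $\gamma'$. For $\mathcal F_s$-measurable $f\in\LL^q$, the function $\psi(r)=\|S_{s,s+r}f\|_{(\gamma')}$ is bounded, by \eqref{contr}.

For $2r\le t_N$, let $J$ be the least dyadic number with $\Lambda t_J\le r$. Then $J\ge N$. Decompose $S_{s,s+r}f$ into dyadic blocks. Apply \eqref{decay} to the blocks with $K\ge J$ and \eqref{grow} to the others. This gives
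\[
\psi(2r)\le CJ^{\gamma-\gamma'}\|S_{s,s+r}f\|_{(\gamma)}+\kappa e^{C_0}\psi(r)\le C_\Lambda r^{-a}\|f\|_{(\gamma)}+\kappa e^{C_0}\psi(r).
\]
Choose $\kappa$ with $\kappa e^{C_0}\le1/4$. Multiplying by $(2r)^a$ and taking the supremum, we get $\psi(r)\lesssim r^{-a}\|f\|_{(\gamma)}$ for $r\le t_N$. As $a<1$, Duhamel's formula gives $\|\G F(t)\|_{(\gamma')}\lesssim\sup_s\|F_s\|_{(\gamma)}$ for $t\le t_N$. We conclude by approximating $\div h$ as before.
\end{proof}

\section{Uniform bounds and stability}\label{sec4}

We return to the setting of Theorem \ref{main}. Constants may now depend on the data and on $T$.

\subsection{Bounds on the vorticity}

Write $\omega^\eps=\omega^{\eps,1}+\omega^{\eps,2}$, where $\omega^{\eps,1}_t=S_{0,t}\omega_0^\eps$ and $\omega^{\eps,2}=\G\partial_1\theta^\eps$, both with drift $u^\eps$. Let $p=1/(1-\alpha)$. Split $\omega_0=\omega_0'+\omega_0''$, with $\omega_0''\in C_c^\infty$ and $\|\omega'_0\|_p$ as small as we like. By \eqref{contr} and Bernstein's inequality,
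\[
\ell_K(\omega^{\eps,1}_t)\lesssim K^{2-2\alpha}\|\omega'_0\|_p+K^{2/q}\|\omega_0''\|_q .
\]
Hence, for every $\eta>0$, there is a deterministic $N(\eta)$ such that
\begin{equation}\label{data}
t_K\,\ell_K(\omega_t^{\eps,1})\le\eta\qquad\text{for all }K\ge N(\eta),\ t\ge0,\ \eps\in(0,1].
\end{equation}

\subsubsection*{Cases (G) and (L)}

Put $\gamma=\alpha+\delta$ and $T_N=T$ in case (G). Put $\gamma=2\alpha-1+\delta$ and $T_N=t_N$ in case (L). The upper bounds on $2/q$ say precisely that, for small $\delta$,
\[
a_0:=q(2-2\alpha-\gamma)-(4-2\alpha)>0 .
\]
Fix such a $\delta$, and take $\eta_0$ and $N_0$ from Theorem \ref{linear}. Define
\[
\J^\eps_{\eta,N}(t)=\sum_{K\ge N}\frac1{t_K}\int_0^t\big(t_K\ell_K(\omega^\eps_s)-\eta\big)_+^q\,\d s .
\]
Only finitely many terms are nonzero, because $\omega^\eps$ is bounded in $L^q$. Thus $\J^\eps_{\eta,N}$ is continuous. Since $(x-2\eta)_+\le\eta^{1-q}(x-\eta)_+^q$ and $\ell_K(\omega)\lesssim K^2\|u\|_2$,
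\begin{equation}\label{RJ}
\int_0^tR_{2\eta}(\omega_s^\eps)\,\d s\le\eta^{1-q}\J^\eps_{\eta,N}(t)+CN^2\int_0^t\|u_s^\eps\|_2\,\d s .
\end{equation}

\begin{lem}\label{boot}
There is $\eta_1>0$ with the following property. For $N\ge N_0\vee N(\eta_1)$, let
\[
\tau_N^\eps=T_N\wedge\inf\{t:\J^\eps_{\eta_1,N}(t)\ge\eta_1^q\}.
\]
Then, for all $\eta>0$ and $N'\ge N\vee N(\eta)$,
\begin{equation}\label{EJ}
\E\,\J^\eps_{\eta,N'}(\tau_N^\eps)\le C(N')^{-a_0},
\end{equation}
with $C$ independent of $\eps$, $\eta$, $N$ and $N'$.
\end{lem}

\begin{proof}
Let $b=u^\eps{\bf 1}_{t\le\tau_N^\eps}$ and $x_J=t_J\ell_J(\omega^\eps){\bf 1}_{t\le\tau_N^\eps}$. By the Calder\'on--Zygmund inequality,
\[
t_K[b]_K\lesssim\sum_{J\ge K}(K/J)^{2\alpha-1+2/q}x_J ,
\]
and the exponent is positive by \eqref{q}. Let $J\ge K\ge N$. By the definition of $\tau_N^\eps$, the average of $(x_J-\eta_1)_+^q$ over any interval of length $t_K\ge t_J$ is at most $\eta_1^q$. So the average of $x_J^2$ is at most $4\eta_1^2$. Hence $b$ satisfies $H(N,\eta_0)$ if $\eta_1$ is a small multiple of $\eta_0$.

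Setting $b=0$ also after $\|u^\eps\|_2$ first exceeds a given level makes $b$ bounded, since $\|u\|_\infty\lesssim\|u\|_2+\|\omega\|_q$. We apply Theorem \ref{linear} to the force $\div(\theta^\eps,0)$, using \eqref{visc}, and let this level tend to infinity. We obtain
\[
\E\big[{\bf 1}_{t\le\tau_N^\eps}\,\ell_K(\omega_t^{\eps,2})^q\big]\le CK^{2+q\gamma},\qquad K\ge N .
\]
By \eqref{data}, the $K$-th term on the left of \eqref{EJ} is at most $Ct_K^{q-1}K^{2+q\gamma}=CK^{-a_0}$.
\end{proof}

In case (G), \eqref{EJ} with $\eta=\eta_1$ and $N'=N$ gives $\P(\tau_N^\eps<T)\le CN^{-a_0}$. Together with \eqref{RJ}, \eqref{EJ} and Proposition \ref{unif}, this shows that
\begin{equation}\label{tight}
\text{for every }\eta>0,\quad\int_0^TR_\eta(\omega_t^\eps)\,\d t\quad\text{is bounded in probability, uniformly in }\eps .
\end{equation}
In case (L) we fix one admissible $N$. Then \eqref{tight} holds with $\tau_N^\eps$ in place of $T$.

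\subsubsection*{Case (D)}

Here $\int_0^T\|\nabla\theta^\eps\|_2^2\,\d t\le\|\theta_0\|_2^2$. So $\|\omega_t^{\eps,2}\|_2\le C$ by \eqref{contr}, and $\ell_K(\omega^{\eps,2})\lesssim K$. If $\alpha<1/2$, this and \eqref{data} give \eqref{tight}.

Let $\alpha\ge1/2$. Then $p\ge2$ and $\omega^\eps$ is bounded in $L^p+L^2$. By Bernstein's inequality, $\|u^\eps\|_{2q}\lesssim1+\|u^\eps\|_2$. The mild form of the temperature equation gives
\[
\|\nabla\theta^\eps_t\|_q\lesssim t^{-1+\frac1q}\|\theta_0\|_2+\int_0^t(t-s)^{-1+\frac1{2q}}\|u^\eps_s\|_{2q}\|\nabla\theta_s^\eps\|_2\,\d s .
\]
Integrating in time and using \eqref{contr}, we get $\ell_K(\omega^{\eps,2}_t)\lesssim K^{1-\alpha}(1+\sup_{s\le T}\|u^\eps_s\|_2)$. Now \eqref{tight} follows from \eqref{data} and Proposition \ref{unif}.

\subsection{Stability}

Choose $\mu$ with
\begin{equation}\label{mu}
\max(1/q,1-2\alpha)<\mu<2/q,\qquad\text{and also }2\mu<3-4\alpha\text{ in cases (G) and (L)}.
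\end{equation}
This is possible by \eqref{q}, and because $2/q<3-4\alpha$ in those two cases. Put $\beta=\alpha+\mu<1$.

Let $(\omega^i,\theta^i)$, $i=1,2$, be as in Definition \ref{def}, with deterministic initial data, except that the two equations carry additional forces $\curl e^i$ and $f^i$. A bar denotes the difference of the quantities with indices $1$ and $2$. Put
\begin{gather*}
X=\|\bar u\|_{H^{\beta-1}}^2+\|\bar\theta\|_{H^{-\beta}}^2,\qquad
Y=\|\bar u\|_{H^\mu}^2+\|\bar\theta\|_{H^{1-2\alpha-\mu}}^2,\\
\mathcal R=\E\int_0^\tau\big(\|\bar e\|_{H^{\alpha-1}}^2+\|\bar f\|_{H^{-1}}^2\big)\d t .
\end{gather*}
By \eqref{q} and \eqref{mu}, $Y$ is almost surely integrable in time. Also $X$ is continuous, since $\bar\theta$ is bounded in $L^2$ and, by its equation, continuous in $H^{-3}$.

\begin{prop}\label{stab}
There are $\eta,C>0$, depending only on $\alpha,q,\mu$, such that with
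\[
\Gamma=C\big(1+R_\eta(\omega^1)+R_\eta(\omega^2)+\|\theta^2\|_\Theta^C\big)
\]
we have, for all $a,L>0$,
\[
\P\Big(\sup_{t\le\tau}X_t+\int_0^\tau Y\,\d t>a,\ \int_0^\tau\Gamma\,\d t\le L\Big)\le\frac{Ce^L}a(X_0+\mathcal R).
\]
\end{prop}

\begin{proof}
Let $X^n$ be $X$ computed for $P_{\le n}\bar u$ and $P_{\le n}\bar\theta$. These are It\^o processes in $L^2$, so It\^o's formula applies. The drift terms are tested against
\[
\psi=\<D\>^{2\beta-2}P_{\le n}^2\bar u,\qquad\phi=\<D\>^{-2\beta}P_{\le n}^2\bar\theta .
\]

\textbf{Step 1: dissipation.} The weight for $\bar\omega$ is $|\xi|^{-2}\<\xi\>^{2\beta-2}\varphi(\xi/n)^2$. Lemma \ref{flux} applies to it with the exponent $2-\beta<2-\alpha$, and to the weight for $\bar\theta$ with the exponent $\beta$. In cases (G) and (L), the noise therefore contributes a drift which is bounded in absolute value by $CY$, and which converges as $n\to\infty$ to a limit at most $-cY+CX$.

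In case (D), the Laplacian in the temperature equation contributes at most $-2\|P_{\le n}\bar\theta\|_{H^{1-\beta}}^2+2X$. We keep half of the negative term for Step 3. The other half is at most $-\|P_{\le n}\bar\theta\|_{H^{1-2\alpha-\mu}}^2$, which leads to the same conclusion.

\textbf{Step 2: transport.} By \eqref{mu}, $\beta<\alpha+2/q$ and $1-\alpha-2/q<1-\beta<\alpha+2/q$. So Lemma \ref{tri} gives, uniformly in $n$,
\[
|\<u^1\cdot\nabla\bar u+\bar u\cdot\nabla u^2,\psi\>|+|\<u^1\cdot\nabla\bar\theta,\phi\>|\lesssim\eta Y+\big(R_\eta(\omega^1)+R_\eta(\omega^2)\big)X .
\]

\textbf{Step 3: coupling and forces.} In cases (G) and (L), using $H^{1/q}\subset L^{2q/(q-1)}$,
\[
|\<\bar\theta,\psi_2\>|\le\|\bar\theta\|_{H^{1-2\alpha-\mu}}\|\bar u\|_{H^{4\alpha-3+3\mu}},\qquad
|\<\bar u\theta^2,\nabla\phi\>|\lesssim\|\theta^2\|_q\|\bar u\|_{H^{1/q}}\|\bar\theta\|_{H^{1-2\alpha-\mu}} .
\]
In case (D), using $H^{1-\beta}\cdot H^\beta\subset L^2$,
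\[
|\<\bar\theta,\psi_2\>|+|\<\bar u\theta^2,\nabla\phi\>|\lesssim(1+\|\theta^2\|_2)\|\bar u\|_{H^{1-\beta}}\|P_{\le n}\bar\theta\|_{H^{1-\beta}} .
\]
In each bound the Sobolev index of $\bar u$ is strictly less than $\mu$, by \eqref{mu}. By interpolation and Young's inequality, these terms are absorbed by the dissipation at the cost of $C(1+\|\theta^2\|_\Theta^C)X$. The forces contribute at most $C(\|\bar e\|_{H^{\alpha-1}}+\|\bar f\|_{H^{-1}})Y^{1/2}$.

\textbf{Step 4: conclusion.} Choose $\eta$ small and put $E_t=\exp(-\int_0^t\Gamma)$. Localize so that $\int(Y+\Gamma X)\,\d t$ is bounded, take expectations in the inequality for $E X^n$, and let $n\to\infty$ by dominated convergence. Removing the localization by Fatou's lemma, we obtain for every stopping time $\tau'\le\tau$
\[
\E\Big[E_{\tau'}X_{\tau'}+\frac c2\int_0^{\tau'}E_tY_t\,\d t\Big]\le X_0+C\mathcal R .
\]
Apply this with $\tau'=\tau$ and with $\tau'=\tau\wedge\inf\{t:X_t\ge a/2\}$, and use Markov's inequality.
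\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

\textbf{Pathwise uniqueness.} Apply Proposition \ref{stab} with $X_0=\mathcal R=0$. Since $\int_0^\tau\Gamma\,\d t<\infty$ almost surely, letting $L\to\infty$ proves (iii).

\medskip\noindent
\textbf{Global existence.} Consider cases (G) and (D). We regard the viscous terms as forces $e=\eps\Delta u^\eps$ and $f=\eps\Delta\theta^\eps$. By \eqref{visc}, \eqref{errors}, \eqref{tight} and Proposition \ref{stab}, the family $(u^\eps,\theta^\eps)$ is Cauchy in probability, as $\eps\to0$, in
\begin{equation}\label{space}
\big(C_TH^{\beta-1}\cap L^2_TH^\mu\big)\times C_TH^{-\beta}.
\end{equation}
Let $(u,\theta)$ be its limit, which is adapted, and pass to a subsequence converging almost surely. The bounds \eqref{energy} and $\|\theta_t\|_\Theta\le\|\theta_0\|_\Theta$ follow by lower semicontinuity. Each $\ell_K(\omega_t^\eps)$ converges, so \eqref{class} follows from \eqref{tight} and Fatou's lemma.

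Since $u^\eps\to u$ in $L^2_TL^2$, the nonlinear terms converge as distributions. The stochastic integrals converge because
\[
\sum_k\|\div(\sigma_kg)\|_{H^{-3}}^2\lesssim\iint\<\zeta\>^{-2-2\alpha}\<\xi+\zeta\>^{-4}|\hat g(\xi)|^2\,\d\zeta\,\d\xi\lesssim\|g\|_{H^{-1}}^2 .
\]
So $(\omega,\theta)$ satisfies the equations.

It remains to prove that $u\in C_TL^2$. Apply It\^o's formula to $X^{n,n'}=\|(P_{\le n}-P_{\le n'})u\|_2^2$, and let $n,n'\to\infty$. The initial value tends to zero. By Lemma \ref{flux} with exponent $1$ and Lemma \ref{tri} with exponent $0$, the drift tends to zero for almost every $t$ and is dominated by
\[
C\big(\|u\|_{H^{1-\alpha}}^2+R_1(\omega)\|u\|_2^2+\|\theta\|_2^2\big).
\]
Hence the drift tends to zero in $L^1(0,T)$ almost surely. As $X^{n,n'}\ge0$, Lenglart's inequality gives $\sup_tX_t^{n,n'}\to0$ in probability. Thus $P_{\le n}u$ converges in $C_TL^2$ in probability, and (i) is proved.

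\medskip\noindent
\textbf{Local existence.} In case (L) we need a time interval common to the approximations. We find it as in \cite{GZ}. Fix $N$ as in Lemma \ref{boot}, and write $\J^\eps=\J^\eps_{\eta_1,N}$ and $\tau^\eps=\tau^\eps_N$.

By Proposition \ref{stab}, the distance between two approximations in the norm \eqref{space}, restricted to $[0,\tau^\eps\wedge\tau^{\eps'}]$, tends to zero in probability as $\eps,\eps'\to0$. The same is true of $\sup|\J^\eps-\J^{\eps'}|$ on this interval. Indeed, it holds for each term of the series defining $\J^\eps$, and the tails are uniformly small by \eqref{EJ}.

Choose $\eps_n\to0$ so that the sum $d_n$ of these two distances, for the pair $(\eps_n,\eps_{n+1})$, is almost surely summable. For almost every sample, pick $n_0$ and $t_*\in(0,t_N)$ with
\[
\J^{\eps_{n_0}}(t_*)+\sum_{n\ge n_0}d_n<\eta_1^q .
\]
By induction on $n\ge n_0$, we have $\tau^{\eps_n}\ge t_*$ and $\J^{\eps_n}(t_*)\le\J^{\eps_{n_0}}(t_*)+\sum_{n_0\le j<n}d_j$. Indeed, $\tau^{\eps_{n+1}}<t_*$ would imply $\eta_1^q\le\J^{\eps_n}(t_*)+d_n<\eta_1^q$.

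The stopping times $\tau_m=\inf_{n\ge m}\tau^{\eps_n}$ are therefore almost surely positive for large $m$. Let $\tau$ be the first positive one. It is a stopping time, because $\{\tau_m>0\}\in\mathcal F_0$. The sequence $(u^{\eps_n},\theta^{\eps_n})$ converges almost surely on $[0,\tau]$, and the argument for global existence shows that its limit is a solution there. This proves (ii). \qed

\appendix

\section{A product estimate}

\begin{lem}\label{tri}
Let $u\in L^2$ be divergence-free, with $\ell_K(\curl u)\le\eta K^{2-2\alpha}+R$ for all $K$. Let $0\le\beta<\alpha+2/q$, and let $w\in C_c^\infty$ be real and even, with $|D^jw|\lesssim_j\<\xi\>^{-2\beta-j}$ for all $j$. Then, for $f\in L^2\cap H^{1-\alpha-\beta}$,
\[
|\<u\cdot\nabla f,w(D)f\>|\lesssim\eta\|f\|_{H^{1-\alpha-\beta}}^2+R\|f\|_{H^{-\beta}}^2 .
\]
If moreover $\beta>1-\alpha-2/q$ and $f$ is a divergence-free field, the same bound holds for $\<f\cdot\nabla u,w(D)f\>$. These expressions tend to zero along any sequence of weights, with uniform constants, whose supports escape to infinity.
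\end{lem}

\begin{proof}
Expand both copies of $f$ in blocks $f_K=P_Kf$, and group the terms by pairs $M\le K$. Put $x_K=K^{1-\alpha-\beta}\|f_K\|_2$, $y_K=K^{-\beta}\|f_K\|_2$ and $\ell=\ell_{4K}(\curl u)$.

Let $M>K/8$. Then $u$ can be replaced by $P_{\le4K}u$, whose Lipschitz constant is $O(\ell)$. In the first expression, the terms of the pair combine into the commutator $\<[w(D),P_{\le4K}u\cdot\nabla]f_M,f_K\>$, with a factor $1/2$ if $M=K$. We may localize $w$ smoothly to the spectra of $f_M$ and $f_K$. Its kernel then has first absolute moment $O(K^{-1-2\beta})$. So the contribution is at most
\[
C\ell K^{-2\beta}\|f_M\|_2\|f_K\|_2\lesssim\eta x_Mx_K+Ry_My_K .
\]
For the second expression this bound is immediate.

Let $M\le K/8$. Only frequencies of $u$ comparable with $K$ contribute, and this part of $u$ has $L^q$ norm $O(K^{-1-2/q}\ell)$. We estimate the low frequency factor in $L^{2q/(q-2)}$, which costs $M^{2/q}$. In every term except $\<f_M\cdot\nabla u,w(D)f_K\>$, the derivative falls on the low frequency factor, after integration by parts if necessary. These terms are at most
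\[
C\ell\,(M/K)^{1+2/q}M^{-2\beta}\|f_M\|_2\|f_K\|_2\lesssim(M/K)^{2/q+\alpha-\beta}\big(\eta x_Mx_K+Ry_My_K\big).
\]
The exceptional term is at most
\[
C\ell\,(M/K)^{2/q}K^{-2\beta}\|f_M\|_2\|f_K\|_2\lesssim(M/K)^{2/q-1+\alpha+\beta}\big(\eta x_Mx_K+Ry_My_K\big).
\]
The exponents are positive by assumption, so Young's inequality for sequences proves the bounds. The last assertion follows by dominated convergence in the double series.
\end{proof}

\end{document}
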